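# Fully Dynamic $k$-Median with Optimal Approximation Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

In fully dynamic metric $k$-median, a weighted set of at most $n$ points undergoes insertions and deletions, and an algorithm keeps $k$ of the current points as centers. It is judged by its approximation ratio, its recourse and its update time. Bhattacharya, Costa and Farokhnejad [STOC'25] made the last two nearly optimal, with a very large constant ratio. We determine the best ratio compatible with small recourse: it is $2$.

For every constant $\epsilon>0$, we maintain a $(2+\epsilon)$-approximation with $\tilde O(1)$ recourse and $\tilde O(n)$ update time. These guarantees are essentially optimal. Ratio $2-\epsilon$ forces recourse $\Omega(\epsilon^2k)$, whatever the running time. For some absolute constant $\gamma>0$, ratio $2+\gamma$ on weighted inputs is impossible with update time $\mathrm{poly}(k)\cdot n^{1-\Omega(1)}$ unless $\mathrm{NP}=\mathrm{RP}$, whatever the recourse. We also obtain ratio $4+\epsilon$ with $\tilde O(1)$ recourse and $\tilde O(k)$ update time.

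Two losses of a factor $2$ stand in the way, one from rounding a linear program and one from the arrival and departure of good centers. Our main idea is to make them fall on different points, so that they do not multiply.

## 1 Introduction

An instance of *metric $k$-median* is a set $P$ of at most $n$ points in a metric space, with weights $w(p)\in[1,W]$. The task is to choose $S\subseteq P$ with $|S|\le k$ that minimizes $\mathrm{Cost}(S,P)=\sum_{p\in P}w(p)\,d(p,S)$. We write $\mathrm{OPT}(P)$ for the minimum. Distances between distinct points lie in $[1,\Delta]$.

In the *dynamic* problem, $P$ starts empty and each update inserts or deletes one weighted point. An oracle gives the distance between any two points inserted so far. After every update the algorithm must hold a solution $S\subseteq P$. Its *recourse* is the number of changes to $S$ per update, and its *update time* is the time spent per update. Both are amortized in this paper, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n$, $W$ and $\Delta$.

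A line of work on this problem [LV17, CHP+19, FLNS21, BCLP23, BCG+24] led to the algorithm of Bhattacharya, Costa and Farokhnejad [BCF25], which has constant ratio, $\tilde O(1)$ recourse and $\tilde O(k)$ update time. The ratio certified by their unoptimized analysis exceeds $10^{10}$. Static algorithms have meanwhile reached $2+\epsilon$ [CGL+25] and then $1+2/e+\epsilon$ [OAI26a]. This leaves the first of the three measures open: how good a solution can be maintained efficiently with small recourse? Our main result answers this.

**Theorem 1.1.** *For every constant $\epsilon>0$, there is a randomized fully dynamic algorithm for weighted metric $k$-median that, w.h.p., has approximation ratio $2+\epsilon$, recourse $\tilde O(1)$ and update time $\tilde O(n)$.*

Recourse $\Omega(1)$ is clearly necessary. The other two bounds are matched as follows.

**Theorem 1.2.** *The following hold for randomized algorithms against an oblivious adversary.*

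1. *For every $\epsilon\in(0,1)$ and all large enough $k$, ratio $2-\epsilon$ requires expected recourse $\Omega(\epsilon^2k)$. This holds with unit weights and unlimited time.*
2. *There is an absolute constant $\gamma>0$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no algorithm for weighted inputs has ratio $2+\gamma$ and update time $O(k^cn^{1-\eta})$ for constants $c,\eta>0$. This holds with $\Delta=3$, polynomially bounded weights and unlimited recourse.*

So for weighted inputs the optimal ratio is incompatible with $\tilde O(k)$ update time. With that update time we come within a factor of two.

**Theorem 1.3.** *For every constant $\epsilon>0$, there is a randomized fully dynamic algorithm for weighted metric $k$-median that, w.h.p., has approximation ratio $4+\epsilon$, recourse $\tilde O(1)$ and update time $\tilde O(k)$.*

**Remarks.** First, our centers always belong to the current input, as in the main theorem of [BCF25]. The recourse lower bound depends on this requirement. Second, we treat $\epsilon$ as a constant, and the degree of the polylogarithm in the update time depends on it. Third, the time lower bound uses weights. We leave open whether ratio $2+\epsilon$ is achievable in $\tilde O(k)$ update time for unit weights. Table 1 compares our results with earlier ones.

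| Approximation ratio | Update time | Recourse | Paper |
|---|---|---|---|
| $O(1)$ | $\tilde O(n+k^2)$ | $O(k)$ | [CHP+19] |
| $O(1/\epsilon)$ | $\tilde O(k^{1+\epsilon})$ | $\tilde O(k^\epsilon)$ | [BCG+24] |
| $O(1)$ | $\tilde O(k)$ | $O(\log^2\Delta)$ | [BCF25] |
| $O(1)$ | $\tilde O(k)$, worst case | $O(\log^3\Delta)$, worst case | [Fan26] |
| $4+\epsilon$ | $\tilde O(k)$ | $\tilde O(1)$ | **Theorem 1.3** |
| $2+\epsilon$ | $\tilde O(n)$ | $\tilde O(1)$ | **Theorem 1.1** |

*Table 1: Fully dynamic metric $k$-median.*

**Related Work.** For insertion-only streams, Chan, Jiang, Wu and Zhao [CJWZ25] turn a static $\alpha$-approximation into a $(1+\epsilon)\alpha^2$-approximation with $\tilde O(k)$ total recourse. Buchbinder, Levin and Yang [BLY25] compete with the best offline recourse by opening more than $k$ centers. Further static algorithms with ratio below $2$ appear in [OAI26b, Buh+26, BGH+26b]. By Theorem 1.2, no ratio below $2$ can be maintained with $o(k)$ recourse. The second part of that theorem is related in spirit to the hardness of clustering without candidate centers [CKL21].

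## 2 Technical Overview

### 2.1 The Dynamic Algorithm of [BCF25]

Building on [FLNS21], this algorithm works in epochs. Let $\ell$ be roughly the number of centers that can be closed while the cost at most doubles. An epoch begins by closing $\Theta(\ell)$ centers, and then spends the free capacity on handling $\Theta(\ell)$ updates lazily. All but $O(\ell)$ centers sit very close to optimal centers, so the solution can be repaired with few changes afterwards.

We keep this outline. We also run their algorithm as a black box, to obtain a stable constant-factor solution that we call the *anchor*.

### 2.2 The Rounding Algorithm of [BGH+26a]

Byrka, Guo, Hu, Li, Wan and Wang round a fractional solution as follows. Each fractional center watches the nearest unit of fractional mass. A random center is opened, all centers watching it are removed, and the process repeats. A potential argument shows that the expected connection cost at most doubles. The potential charges a factor of only $1$ for service from a center that is open from the start, and we rely on this.

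### 2.3 Our Approach

**Challenge I: Paying the Factor 2 Only Once.** The algorithms of [BCG+24, BCF25] keep deleted points as virtual centers and project them onto the input. This doubles the ratio, so even with the best known static ratio it would only certify $2(1+2/e)>3.47$.

We use the fact that few clusters can be expensive. Sort an expensive optimal cluster by distance from its center, cut it into pieces of bounded load, and serve each piece from its first point. This doubles its cost. However, the pieces are so few that we can afford to open their fractional counterparts outright, with no rounding loss. The same applies to clusters whose center has not been inserted yet. Every other cluster pays for rounding only. If all our centers have bounded load, then the deletions in one epoch cost almost nothing.

**Challenge II: Rounding Without Overloading a Center.** The rounding of Section 2.2 may route many points to one center, which the next update could delete. We let a popular center keep only a bounded number of its watchers, and send the others to their next choice. This bounds every load, and it also concentrates the number of opened centers.

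**Challenge III: Spending Time Proportional to $\ell$.** An epoch can afford $\tilde O(n\ell)$ time, and $\ell$ may be far below $k$. Sampling shrinks most of the input to $\tilde O(\ell)$ points. It cannot shrink the roughly $k$ tight clusters, each of which is a candidate for closing. We hash these into $O_\epsilon(\ell)$ buckets, solve the fractional problem with one demand per bucket, and return to actual clusters before rounding.

## 3 Preliminaries

### 3.1 Basic Notations

Let $\mathbf P$ be the set of all points that are ever inserted. The update sequence is fixed in advance and has length polynomial in $n$, and "w.h.p." means with probability $1-1/\mathrm{poly}(n)$. In these conventions and inside logarithms, $n$ may be replaced by any larger number. In particular, we assume that $\log n$ exceeds any given function of $\epsilon$.

We take $\epsilon$ below a small absolute constant and prove ratio $2+O(\epsilon)$. The notation $O(\cdot)$ hides absolute constants, whereas $O_\epsilon(\cdot)$ and $\tilde O(\cdot)$ may depend on $\epsilon$. We write $\oplus$ for symmetric difference and $x^+$ for $\max\{x,0\}$. We often use the following consequence of the triangle inequality: if $f'$ is a nearest point of a set $A$ to $f$, then
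$$d(p,f')\le 2\,d(p,f)\quad\text{for all }p\in A. \tag{1}$$

### 3.2 The Anchor and Its Cores

**Theorem 3.1** ([BCF25, Theorem 1.1], in the weighted form of their full version). *There are an absolute constant $\alpha$ and a randomized algorithm that, w.h.p., maintains $U\subseteq P$ with $|U|\le k$ and $\mathrm{Cost}(U,P)\le\alpha\,\mathrm{OPT}(P)$, with $\tilde O(1)$ recourse and $\tilde O(k)$ update time.*

We pad the anchor $U$ to size $\min\{k,|P|\}$, which preserves these guarantees. For $u\in U$, let $s_u=d(u,U\setminus\{u\})$, or $s_u=\Delta$ if $|U|=1$. We maintain a radius $\rho_u$ with
$$s_u/100\le\rho_u\le s_u/5 .$$
The *core* of $u$ is $K_u=\{p\in P:d(p,u)\le\rho_u\}$, and $m_u$ is its total weight. The cores are disjoint.

**Lemma 3.2.** *With $\tilde O(n)$ update time we can maintain, w.h.p., the radii, the cores and the following.*

1. *For each $u\in U$, a* median *$\mu_u\in K_u$ such that $\mathrm{Cost}(\mu_u,K_u)\le\mathrm{Cost}(u,K_u)$, and $\mathrm{Cost}(\mu_u,K_u)\le(2+\epsilon)\,\mathrm{Cost}(v,K_u)$ for all $v\in\mathbf P$.*
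2. *For each $f\in P$, three lists of the centers $u\in U$, sorted by $d(f,u)$, by $d(f,\mu_u)$ and by $m_u\,d(f,\mu_u)$.*

*The set $\mathcal M=\{\mu_u:u\in U\}$ undergoes $\tilde O(1)$ amortized changes per update.*

*Proof.* The counting argument and the sampling of medians are adapted from [FLNS21, BCF25]. Process the changes to $U$ one at a time. Set $\rho_u=s_u/20$ when $u$ enters $U$ and whenever $\rho_u$ leaves its allowed range.

A radius is reset downwards only when a new center $x$ has $d(u,x)<5\rho_u$. Suppose that $x$ causes this for both $u$ and $u'$, and that $\rho_u$ was last set no earlier than $\rho_{u'}$. Then $u'$ was in $U$ when $\rho_u$ was set, so $20\rho_u\le d(u,u')<5\rho_u+5\rho_{u'}$. Hence $\rho_{u'}>3\rho_u$, and $x$ causes $O(1+\log\Delta)$ downward resets. An upward reset multiplies the radius by more than $5$, so a center has $O(1+\log\Delta)$ of them in a row. Altogether there are $\tilde O(1)$ amortized resets per update.

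We recompute $K_u$, $m_u$ and $\mu_u$ when $\rho_u$ is set, and when the updated point is within $\rho_u$ of $u$. A point of $K_u$ drawn proportionally to weight has expected $1$-median cost at most $2\min_v\mathrm{Cost}(v,K_u)$, by the triangle inequality. By Markov's inequality, the best among $u$ and $O(\epsilon^{-1}\log n)$ such samples is a valid median w.h.p. The lists are balanced search trees. Each recomputation, each change to $U$ and each update takes $\tilde O(n)$ time. ∎

## 4 Two Key Lemmas

The following two static lemmas are proved in Section 9. Both concern a set $\mathcal D$ of *demands*, where demand $j$ has a *penalty* $b_j\in(0,L]$. The *load* $b(A)$ of a set $A$ of demands is its total penalty.

In the first lemma there are two *tiers* of *options*, with quotas $h_1$ and $h_2$. Option $o$ charges $a_j(o)\in[0,\infty]$ for serving demand $j$. A *star* is an option together with a set of demands. A *plan* is a family of stars with distinct options, at most $h_i$ of them from tier $i$, whose demand sets are disjoint and have load at most $2L$ each. The *value* of a plan is the sum of its charges plus the penalties of the unserved demands.

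**Lemma 4.1 (Packing Lemma).** *Let $1/\sigma\ge2$ be an integer, let $N=1/\sigma^2$, and suppose there are $m$ options. In time $\tilde O(Nm(|\mathcal D|+h_1+h_2))$ we can compute a list of nonempty stars with the following properties.*

1. *Each star has load at most $3L$. Each option occurs at most $N$ times, and tier $i$ occurs at most $Nh_i$ times. Each demand $j$ occurs $x_j\le N$ times.*
2. *The quantity*
$$\mathrm{val}=\frac1N\sum_{j\in\mathcal D}\Big((N-x_j)\,b_j+\sum_{\text{stars }(o,A):\ j\in A}a_j(o)\Big)$$
*exceeds the value of any plan by at most $3\sigma\,b(\mathcal D)$.*

In the second lemma the demands are weighted points of the metric space, and $c_j(f)$ is the weight of $j$ times $d(j,f)$. A *particle* is a $1/N$ fraction of a center, placed at a point. Several particles may share a point.

**Lemma 4.2 (Bounded-Load Rounding Lemma).** *Let $N,H\ge1$ be integers, and consider $\nu$ particles. Each demand $j$ has a set $A_j$ of at most $N$ particles and a fallback cost $\hat b_j\in[0,b_j]$. Suppose that $\{j:i\in A_j\}$ has load at most $3L$ for every particle $i$. In time $\tilde O(\nu^2+N\nu+N|\mathcal D|)$, a randomized algorithm opens some particles and assigns some demands to open particles. A demand assigned to $i$ pays $c_j(i)$, and an unassigned demand pays $\hat b_j$. The following hold.*

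1. *The demands assigned to any one particle have load at most $3HL$.*
2. *With probability at least $1-\epsilon$, at most $\nu/N+N\nu/H+H\sqrt{\nu/\epsilon}$ particles are opened.*
3. *The expected total payment is at most*
$$\sum_j\Big(\big(1-\tfrac{|A_j|}{N}\big)\hat b_j+\frac2N\sum_{i\in A_j}c_j(i)\Big)+\frac{3L\nu}{H}.$$

## 5 Achieving $2+\epsilon$ Approximation Ratio and $\tilde O(1)$ Recourse

### 5.1 Description of the Algorithm

The structures of Section 3.2 are maintained throughout. The rest of the algorithm works in epochs. In Sections 5 and 6, the symbols $P$, $U$, $K_u$ and $\mu_u$ refer to the start of the current epoch. If $|P|\le k$, we output $P=\mathcal M$ and the epoch lasts for one update. So assume that $|P|>k$.

**Step 1: Determining the length of the epoch.** Assign every point to a nearest center of $U$, and let $C_u\supseteq K_u$ be the *cell* of $u$. Put
$$D_u=\mathrm{Cost}(u,C_u),\qquad D=\sum_uD_u>0,\qquad r_u=w(C_u)\,s_u .$$
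Sort the values $r_u$ as $r_{(1)}\le\dots\le r_{(k)}$, and let $r_{(k+1)}=\infty$. Let $\ell$ be the least index with $\ell\,r_{(\ell)}\ge D$, and let $\lambda=D/\ell$. Then
$$r_{(1)}+\dots+r_{(\ell-1)}<D,\qquad\text{and fewer than }\ell\text{ centers have }r_u<\lambda. \tag{2}$$

Section 6.1 fixes a small constant $\delta\le\epsilon$ and a large constant $\ell_0\ge1/\epsilon$, both depending only on $\epsilon$.

- If $\ell\ge\ell_0$, the epoch is *long*. We set $g=20\lceil\epsilon\ell\rceil$ and $t=\lfloor\delta\ell\rfloor$.
- Otherwise the epoch is *short*. We set $g=t=0$.

Here $g$ is the number of centers held in reserve. The epoch lasts for $t+1=\Theta_\epsilon(\ell)$ updates. Let $\Lambda=D/(\epsilon(g+1))$, and note that $\lambda\le\Lambda=O_\epsilon(\lambda)$.

**Step 2: Building a reduced instance.** Call $u\in U$ *regular* if $r_u\ge\lambda$ and $D_u\le\epsilon^2\lambda$. At most $2\ell/\epsilon^2$ centers are irregular. Let $M\subseteq\mathcal M$ be the set of medians of regular centers.

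For $p\in C_u$, define the *cap*
$$\pi_p=2\,d(p,u)+2\Lambda/w(C_u).$$
Call $p$ *heavy* if $w(p)\,d(p,u)>\Lambda$. Let $Q$ be the set of points that are neither heavy nor in the core of a regular center. Put each $p\in Q$ into a sample $J$ independently with probability $\min\{1,\,w(p)\pi_p\log^2n/\lambda\}$, and let $w'(p)$ be $w(p)$ divided by this probability.

The reduced instance has the *clients* $J\cup M$, with the following costs and caps.

- A client $j\in J$ has $c_j(f)=w'(j)\,d(j,f)$ and $\omega_j=w'(j)\,\pi_j$. Note that $\lambda/\log^2n\le\omega_j\le4\Lambda$.
- A client $j=\mu_u\in M$ has $c_j(f)=m_u\,d(\mu_u,f)$ and $\omega_j=4\Lambda$.

With $c_j(S)=\min_{f\in S}c_j(f)$, its objective is
$$V(S)=\sum_{j\in J\cup M}\min\{\omega_j,c_j(S)\}.$$

**Step 3: Computing the solution.** Compute $S_0\subseteq P$ by Lemma 5.1 below. Let $S_1$ be $S_0$ together with all heavy points. Obtain $S$ from $S_1$ by adding every $u\in U$ with $d(u,S_1)>\Lambda/w(C_u)$. Output $S$.

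**Step 4: Handling the updates within the epoch.** Consider any of the next $t$ updates, and let $Z$ be the set of points of $P$ deleted so far in the epoch. We output a nearest point of $P\setminus Z$ for each center of $S$, with ties broken in a fixed order. We also output every current point that was inserted during the epoch. After update $t+1$ we return to Step 1.

To state the guarantee of Step 3, let $q=\lceil8\ell/\epsilon\rceil$, and call a set $O'\subseteq\mathbf P$ *admissible* if
$$|O'|\le k-g,\qquad|O'\setminus P|\le t,\qquad|M\setminus O'|\le q .$$

**Lemma 5.1.** *Suppose that $\sum_{j\in J}\omega_j=O_\epsilon(D)$, and let $O'$ be admissible with $V(O')=O(D)$. In $\tilde O(n\ell)$ time, without knowing $O'$, we can compute w.h.p. a set $S_0\subseteq P$ such that $|S_0|\le k-g/2$, $|S_0\oplus M|=O_\epsilon(\ell)$, and*
$$V(S_0\setminus Z)\le2V(O')+O(\epsilon)D\qquad\text{for every }Z\text{ with }|Z|\le t .$$

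We prove Lemma 5.1 in Section 6. The rest of this section derives Theorem 1.1 from it.

### 5.2 Analyzing the Approximation Ratio

We use one benchmark for the whole epoch:
$$\mathrm{OPT}^\star=\min\{\mathrm{Cost}(O,P):O\subseteq\mathbf P,\ |O|\le k+t,\ |O\setminus P|\le t\}\le D .$$
Let $P'$ be the input after at most $t$ updates. An optimal solution for $P'$, together with $Z$, is feasible in this minimum. Therefore
$$\mathrm{OPT}^\star\le\mathrm{OPT}(P'). \tag{3}$$

The next lemma is a sharper form of the stability property of [BCF25].

**Lemma 5.2.** *There is a set $O$ with $|O|\le k-g$, $|O\setminus P|\le t$ and $\mathrm{Cost}(O,P)\le\mathrm{OPT}^\star+O(\epsilon)D\le2D$. Moreover, $D=O(\mathrm{OPT}^\star)$.*

*Proof.* Let $O^\star$ attain $\mathrm{OPT}^\star$. If $|O^\star|\le k-g$, which is always so in a short epoch, take $O=O^\star$.

Otherwise, color $U$ red and blue uniformly at random. Among the $\ell-1$ centers with the smallest $r_u$, close each red center whose nearest other center is blue. Some coloring closes at least $(\ell-1)/4$ centers. By (2), the remaining set $U'$ has cost at most $2D$.

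Let $O_0\subseteq O^\star$ contain a nearest point of $O^\star$ for each center of $U'$. Then $d(p,O_0)\le d(p,O^\star)+2d(p,U')$ for all $p$, and $|O^\star\setminus O_0|\ge(\ell-1)/4-g\ge\ell/5$. Remove a uniformly random set of $|O^\star|-(k-g)\le2g$ points of $O^\star\setminus O_0$. Each is removed with probability $O(\epsilon)$, and its points can fall back on $O_0$. The expected increase in cost is $O(\epsilon)\cdot4D$, so a suitable $O$ exists.

Finally, projecting $O$ onto $P$ and using (1) gives $D\le\alpha\,\mathrm{OPT}(P)\le2\alpha(\mathrm{OPT}^\star+O(\epsilon)D)$. For small $\epsilon$, this yields $D\le4\alpha\,\mathrm{OPT}^\star$. ∎

We record some facts about a regular center $u$. The points of $C_u\setminus K_u$ are farther than $s_u/100$ from $u$, so
$$\frac{w(C_u\setminus K_u)}{w(C_u)}\le\frac{100D_u}{r_u}\le\frac{100D_u}{\lambda}\le\frac12. \tag{4}$$
Also, $m_u\,d(u,\mu_u)\le\mathrm{Cost}(u,K_u)+\mathrm{Cost}(\mu_u,K_u)\le2D_u$. Hence
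$$m_us_u\ge\lambda/2\qquad\text{and}\qquad d(u,\mu_u)\le4D_u/w(C_u)\le4\epsilon^2s_u. \tag{5}$$

Let $D_{\rm in}=\sum_{u\text{ regular}}\mathrm{Cost}(\mu_u,K_u)\le D$. We now show that the benchmark can be assumed to contain almost all of $M$. Structural statements of this kind appear in [FLNS21, CJWZ25, CGL+25, OAI26b].

**Lemma 5.3.** *There is an admissible set $O'$, independent of the sample $J$, such that*
$$D_{\rm in}+2\Big(\mathrm{Cost}(O',Q)+\sum_{j\in M}c_j(O')\Big)\le2\,\mathrm{OPT}^\star+O(\epsilon)D .$$

*Proof.* Take $O$ from Lemma 5.2, and call $u\in U$ *tight* if $d(u,O)\le\epsilon s_u$. We have $w(C_u)\,d(u,O)\le D_u+\mathrm{Cost}(O,C_u)$, and the right-hand sides sum to at most $3D$. If $u$ is not tight and $r_u\ge\lambda$, the left-hand side exceeds $\epsilon\lambda$. By (2), at most $\ell+3\ell/\epsilon\le q/2$ centers are not tight.

The open balls of radius $s_u/2$ around the centers $u\in U$ are disjoint, and the ball of each tight center contains a point of $O$. Since $|O|\le k=|U|$, at most $q/2$ tight centers have more than one point of $O$ in their ball. Call $u$ *settled* if it is regular and tight and its ball contains exactly one point $v_u$ of $O$. At most $q$ regular centers are unsettled, and their values $D_u$ sum to at most $q\epsilon^2\lambda=O(\epsilon)D$.

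Obtain $O'$ from $O$ by replacing $v_u$ with $\mu_u$ for every settled $u$. This set is admissible. Let $K$ be the union of the settled cores.

If $u$ is settled and $p\in K_u$, then $d(p,v_u)\le(1/5+\epsilon)s_u$, while every other point of $O$ is at distance at least $3s_u/10$ from $p$. So $\mathrm{Cost}(v_u,K_u)=\mathrm{Cost}(O,K_u)$, and Lemma 3.2 gives
$$D_{\rm in}\le(2+\epsilon)\,\mathrm{Cost}(O,K)+O(\epsilon)D .$$

If $u$ is settled and $p\in P\setminus K$, then $d(p,v_u)\ge s_u/200$, while $d(v_u,\mu_u)\le2\epsilon s_u$ by (5). Thus $d(p,O')\le(1+400\epsilon)\,d(p,O)$ on $P\setminus K$. A settled median has cost $0$ in $O'$. An unsettled one has $m_u\,d(\mu_u,O')\le\mathrm{Cost}(O',K_u)+D_u$. Therefore
$$\mathrm{Cost}(O',Q)+\sum_{j\in M}c_j(O')\le(1+400\epsilon)\,\mathrm{Cost}(O,P\setminus K)+O(\epsilon)D .$$
The lemma follows from these two bounds and Lemma 5.2. ∎

For a set $T$ of centers, define the capped cost
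$$\widehat{\mathrm{Cost}}(T)=\sum_{p\in P\text{ not heavy}}w(p)\min\{\pi_p,d(p,T)\}.$$

**Lemma 5.4.** *For any constant $C=C(\epsilon)$, the following hold w.h.p.*

1. *$\sum_{j\in J}\omega_j=O_\epsilon(D)$, and hence $|J|=\tilde O(\ell)$.*
2. *$D_{\rm in}+2V(O')\le2\,\mathrm{OPT}^\star+O(\epsilon)D$, where $O'$ is the set from Lemma 5.3.*
3. *$\widehat{\mathrm{Cost}}(T)\le D_{\rm in}+V(T)+\epsilon D$ for every $T\subseteq P$ with $|T\oplus M|\le C\ell$.*

*Proof.* By (4) and the bound on the number of irregular centers,
$$\sum_{p\in Q}w(p)\pi_p\le2D+2\Lambda\,(2\ell/\epsilon^2+100\ell)=O_\epsilon(D).$$
Fix a set $T$. The sum $\sum_{j\in J}\min\{\omega_j,c_j(T)\}$ is an unbiased estimate of the capped cost of $Q$. Its random terms are independent and lie in $[0,\lambda/\log^2n]$, so its variance is $O_\epsilon(D\lambda/\log^2n)$. By Bernstein's inequality, the error exceeds $\epsilon D$ with probability $\exp(-\Omega_\epsilon(\ell\log^2n))$.

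Take a union bound over $T=\emptyset$, $T=O'$ and the $n^{O(C\ell)}$ sets in Item 3. The first choice gives Item 1, and the second gives Item 2 by Lemma 5.3. For Item 3 it remains to consider a regular core $K_u$. Its capped cost is at most $2D_u+2\Lambda\le4\Lambda$, and also at most $\mathrm{Cost}(\mu_u,K_u)+m_u\,d(\mu_u,T)$. ∎

Items 1 and 2 supply the hypotheses of Lemma 5.1. Combining that lemma with Items 2 and 3, we get
$$\widehat{\mathrm{Cost}}(S_0\setminus Z)\le2\,\mathrm{OPT}^\star+O(\epsilon)D\qquad\text{whenever }|Z|\le t. \tag{6}$$

**The number of centers.** There are at most $D/\Lambda$ heavy points. Suppose that Step 3 adds $u$ to $S_1$. Then every $p\in C_u$ has $\min\{\pi_p,d(p,S_1)\}\ge\Lambda/w(C_u)-d(p,u)$, and the left-hand side is $0$ if $p$ is heavy. So $C_u$ contributes at least $\Lambda-D_u$ to $\widehat{\mathrm{Cost}}(S_0)$. By (6),
$$|S\setminus S_0|=O(D/\Lambda)=O(\epsilon)(g+1).$$
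This integer is $0$ in a short epoch and at most $g/4$ in a long one. Since $t\le g/4$, we get $|S|\le k-t$. Hence Step 4 always outputs at most $k$ current points.

**The cost.** Step 3 ensures that $2\,d(p,S)\le\pi_p$ for every $p\in P$. Consider the input $P'$ after at most $t$ updates. Points inserted during the epoch and surviving heavy points are centers, so they cost nothing. By (1), any other $p\in P\setminus Z$ is within distance
$$\min\{2\,d(p,S),\ d(p,S\setminus Z)\}\le\min\{\pi_p,\ d(p,S_0\setminus Z)\}$$
of the output. By (6), Lemma 5.2 and (3), the output costs at most $(2+O(\epsilon))\,\mathrm{OPT}(P')$.

### 5.3 Analyzing the Recourse and the Update Time

In Step 4, a point leaves the output only when it is deleted, and the output has at most $|S|+t$ points. So this step makes $O(t)$ changes in total. At the start of the epoch, $|S\oplus\mathcal M|=O_\epsilon(\ell)$. If the next epoch has parameter $\ell'$, the transition therefore costs $O_\epsilon(\ell+\ell')$ changes, plus the number of changes to $\mathcal M$ during the epoch.

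Steps 1 and 2 take $\tilde O(n)$ time. By (5), the test in Step 3 is needed only for the $O_\epsilon(\ell)$ centers that are irregular or have $\mu_u\notin S_0$. So Step 3 takes $\tilde O(n\ell)$ time. In Step 4, we sort $P$ by distance from each center of $S$ that gets deleted, and advance a pointer along that order. This takes $\tilde O(nt)$ time in total.

A completed epoch contains $\Omega_\epsilon(\ell)$ updates. In the last epoch $\ell\le k+1\le|P|$, which is at most the total number of updates. With Lemma 3.2, this gives recourse $\tilde O(1)$ and update time $\tilde O(n)$, and proves Theorem 1.1.

## 6 Solving the Reduced Instance in $\tilde O(n\ell)$ Time

This section proves Lemma 5.1. Its hypothesis implies that $|J|=\tilde O(\ell)$.

### 6.1 Long Epochs

**Step A: Recording the service that $M$ provides.** Almost all of $M$ will stay open, and the sampled clients should be able to use it. However, they must not depend much on any one median.

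Start with $b_j=\omega_j$ for all $j\in J\cup M$. Process the medians $\mu\in M$ in any order. Compute $G_\mu=\sum_{j\in J}(b_j-c_j(\mu))^+$, and decrease each $b_j$ with $j\in J$ by
$$\min\{1,\ \epsilon^2\lambda/G_\mu\}\cdot(b_j-c_j(\mu))^+ .$$
Each median causes a total decrease of at most $\epsilon^2\lambda$. Call $\mu$ *saturated* if $G_\mu>\epsilon^2\lambda$, in which case the decrease is exactly $\epsilon^2\lambda$. There are $O_\epsilon(\ell)$ saturated medians. For an unsaturated $\mu$, the final values satisfy $b_j\le c_j(\mu)$ for all $j\in J$. This step takes $\tilde O(k\ell)$ time. Define
$$V_b(T)=\sum_{j\in J\cup M}\min\{b_j,c_j(T)\}.$$

**Claim 6.1.** *Every set $T$ satisfies $V(T)\le(1+O(\epsilon))\,V_b(T)$.*

*Proof.* Call $\mu_u\in M$ *abandoned* if $d(\mu_u,T)>\epsilon s_u$. By (5), an abandoned median contributes at least $\epsilon\lambda/2$ to $V_b(T)$. So the decreases caused by abandoned medians total at most $2\epsilon V_b(T)$.

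For $j\in J$, let $b'_j$ be the value of $b_j$ just after its last positive decrease by a median that is not abandoned, or $b'_j=\omega_j$ if there is none. Then $\sum_j(b'_j-b_j)\le2\epsilon V_b(T)$. If that median is $\mu_u$, then $c_j(\mu_u)\le b'_j$. Moreover $d(j,\mu_u)\ge s_u/200$, by (5) and because $j\notin K_u$. Hence $c_j(T)\le(1+200\epsilon)b'_j$. In either case,
$$\min\{\omega_j,c_j(T)\}\le(1+200\epsilon)\min\{b'_j,c_j(T)\}.$$
Summing over $J$ proves the claim, since the terms of $M$ are the same in $V$ and $V_b$. ∎

**Step B: Hashing the medians.** For the analysis, let $X\subseteq M$ consist of

- the medians outside $O'$;
- a nearest point of $O'$ to each of these, whenever that point lies in $M$;
- the saturated medians.

The algorithm knows a bound $x=O_\epsilon(\ell)$ with $x\ge\max\{|X|,g\}$. It throws the medians of $M$ independently and uniformly into $B=\lceil20x^2/g\rceil=O_\epsilon(\ell)$ buckets. The expected number of colliding pairs in $X$ is at most $g/20$. So with probability at least $1/2$, the set $X$ hits at least $|X|-g/10$ buckets. We then call the hashing *good*.

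For a bucket $\beta$, put $b_\beta=4\Lambda$ and $c_\beta(f)=\min_{\mu\in\beta}c_\mu(f)$, which is $\infty$ if $\beta$ is empty. To compute these values for $f\in P$, scan its list sorted by $m_u\,d(f,\mu_u)$, skipping irregular centers, until every bucket has appeared or the list ends. W.h.p. this reads $\tilde O(\ell)$ entries for each $f$.

**Step C: Computing a fractional solution.** We apply Lemma 4.1. The demands $\mathcal D$ are the clients of $J$ and the buckets, with penalties $b$. Thus $b(\mathcal D)=O_\epsilon(D)$. The options are as follows.

- Tier 1 has one option for each $f\in P$, with charges $c_j(f)$. Its quota is $h_1=\lfloor g/(10N)\rfloor$.
- Tier 2 has one option for each $f\in P$, with charges $2c_j(f)$. It also has a *dummy* option for each bucket, which charges that bucket $0$ and all other demands $\infty$. Its quota is $h_2=k-|M|+B-0.9g=O_\epsilon(\ell)$.

Serving a bucket from a point $f$ stands for closing one of its medians. Serving it by its dummy stands for closing none.

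We fix the constants in the following order. All bounds used so far for long epochs are independent of $\delta$ and $\ell_0$.

1. Choose $\sigma$ so that $\sigma\,b(\mathcal D)\le\epsilon D$. Put $N=1/\sigma^2$ and $\bar\nu=Nh_2+N^2B=O_\epsilon(\ell)$.
2. Choose $L=O_\epsilon(\lambda)$ so that $L\ge4\Lambda$ and $2\,b(\mathcal D)/L\le g/(40N)$.
3. Choose $H=O_\epsilon(1)$ so that $N\bar\nu/H\le g/10$ and $3L\bar\nu/H\le\epsilon D$.
4. Choose $\delta$ so that $t\le g/(40N)$ and $10NHL\cdot t\le\epsilon D$.
5. Choose $\ell_0$ so that $h_1\ge g/(20N)$ and $H\sqrt{\bar\nu/\epsilon}\le g/10$ whenever $\ell\ge\ell_0$.

The next claim is where the two factors of $2$ are kept apart.

**Claim 6.2.** *If the hashing is good, there is a plan of value at most $2V(O')$.*

*Proof.* We have $M\setminus X\subseteq O'$. Let $Y=O'\setminus(M\setminus X)$, so that $|Y|\le k-g-|M|+|X|$. Serve each bucket that $X$ misses by its dummy. Identify every other bucket with one of its medians from $X$. This can only overestimate its charges.

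Now consider a client $j$ that is in $J$ or is one of these medians. If $b_j\le c_j(O')$, leave it unserved. It pays $b_j\le\min\{\omega_j,c_j(O')\}$. Otherwise its term in $V(O')$ is $c_j(O')$, and we attach it to a nearest point of $O'$. This point can be taken in $Y$. For $j\in J$ the reason is that it cannot be an unsaturated median. For $j\in X$ it follows from the definition of $X$.

Let $f\in Y$. If $f\in P$ and the clients attached to $f$ have load at most $L$, they form a tier-2 star at $f$. Each is charged at most $2c_j(f)$.

Otherwise, sort these clients by distance from $f$. Cut the sequence into consecutive pieces of load at most $2L$, all but the last of load at least $L$. Each piece forms a tier-1 star at its first client, which is a point of $P$. By (1), each client is again charged at most $2c_j(f)$. Different pieces have different first clients.

At most $t+b(\mathcal D)/L$ clusters are cut, so there are at most $t+2\,b(\mathcal D)/L\le h_1$ stars in tier 1. Tier 2 has at most $|Y|+B-|X|+g/10\le h_2$ stars. ∎

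For a good hashing, Lemma 4.1 therefore returns a list with
$$\mathrm{val}\le2V(O')+3\epsilon D=O(D). \tag{7}$$

**Step D: Returning from buckets to medians.** In each listed star at a point $f$, replace each bucket $\beta$ by the median that attains $c_\beta(f)$. This changes neither loads nor charges. Let $M_1$ be the set of medians that now occur, and let $\mu\in M_1$ occur $x_\mu\le N$ times. Then $|M_1|\le NB$.

Create one particle at $f$ for each tier-2 star at a point $f$. For each $\mu\in M_1$, create $N-x_\mu$ further particles at $\mu$, each with the star $\{\mu\}$. The number $\nu$ of particles is at most $\bar\nu$, and no point holds more than $2N$ of them.

**Claim 6.3.** *If (7) holds, then $|M\setminus M_1|+\nu/N\le k-0.8g$.*

*Proof.* Let the list contain $n_0$ dummy stars and $n_2$ other tier-2 stars, so that $n_0+n_2\le Nh_2$. Let $e=NB-n_0-\sum_{\mu\in M_1}x_\mu$. The penalties of the buckets contribute $4\Lambda e/N$ to $\mathrm{val}$, so $e/N=O(D/\Lambda)\le g/10$. Hence
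$$|M\setminus M_1|+\frac\nu N=|M|+\frac{n_2-\sum_\mu x_\mu}{N}\le|M|+h_2-B+\frac eN\le k-0.8g.\qquad∎$$

**Step E: Rounding.** Apply Lemma 4.2 to the demands $J\cup M_1$. Let $A_j$ be the set of particles whose star contains $j$. Let $\hat b_j$ be the minimum of $b_j$ and of the charges of the tier-1 stars containing $j$. The sum over $j$ in Item 3 of that lemma is at most $\mathrm{val}$. Indeed, $N-|A_j|$ counts the tier-1 occurrences of $j$, plus its $N-x_j$ penalty terms if $j\in J$, and each of these contributes at least $\hat b_j/N$ to $\mathrm{val}$. The particles added at the medians cost nothing.

Let $S_0$ consist of $M\setminus M_1$, the points of all listed tier-1 stars, and the points of the opened particles. Then $|S_0\oplus M|=O_\epsilon(\ell)$. Let $\mathrm{pay}$ be the total payment.

Each client either pays $b_j$ or relies on one point of $S_0$, where a median in $M\setminus M_1$ relies on itself at no cost. The load relying on one point is at most $2N\cdot3HL$ through particles, $N\cdot3L$ through tier-1 stars, and $4\Lambda$ as a median. This is at most $10NHL$ in total. By the choice of $\delta$, every outcome satisfies
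$$V_b(S_0\setminus Z)\le\mathrm{pay}+\epsilon D\qquad\text{whenever }|Z|\le t. \tag{8}$$

Suppose that the hashing is good. By Claim 6.3 and Lemma 4.2, with probability at least $1-\epsilon$,
$$|S_0|\le k-0.8g+Nh_1+N\nu/H+H\sqrt{\nu/\epsilon}\le k-g/2 .$$
By Markov's inequality, with probability at least $2\epsilon$,
$$\mathrm{pay}\le(1+4\epsilon)(\mathrm{val}+\epsilon D)\le2V(O')+O(\epsilon)D .$$
So one run of Steps B–E achieves both bounds with probability at least $\epsilon/2$.

We make $O(\epsilon^{-1}\log n)$ independent runs, each taking $\tilde O(n\ell)$ time. Among those with $|S_0|\le k-g/2$, we keep the one with the smallest payment. By (8) and Claim 6.1, it satisfies Lemma 5.1 w.h.p.

### 6.2 Short Epochs

Here $g=t=0$. The numbers $q$ and $k-|M|$ are $O_\epsilon(1)$, and $|J|=\tilde O(1)$. We use enumeration and color coding [AYZ95].

Replace each point of $O'$ by its nearest client in $J\cup M$. The resulting set $O''$ has at most $k$ points, and $V(O'')\le2V(O')$ by (1). Write $O''=(M\setminus X)\cup A$ with $X\subseteq M$ and $A\subseteq J$. Then $|X|\le q$ and $|A|=O_\epsilon(1)$. Let $R$ contain the $q+1$ nearest medians in $M$ of each client of $J$, or all of $M$ if there are fewer.

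Put each median of $M\setminus R$ into a set $M_0$ independently with probability $1/2$. With probability at least $4^{-q}$, the set $M_0$ contains $X\setminus R$ and avoids a nearest point of $O''$ to each median in $X$. Assume that this happens.

Guess $A$, $X\cap R$ and the number $|X\setminus R|$. There are $\tilde O(1)$ possibilities. Let
$$T=A\cup\big(M\setminus(M_0\cup(X\cap R))\big).$$
Obtain a candidate from $T\cup M_0$ by removing the $|X\setminus R|$ medians $\mu\in M_0$ with the smallest $c_\mu(T)$.

For the correct guess, the candidate has $|O''|\le k$ points. Every client in $J\cup X$ has a nearest point of $O''$ that lies in $T$. The medians removed from $M_0$ have total capped cost at most that of $X\setminus R$, when both are served from $T$. So the candidate has objective at most $V(O'')$.

W.h.p., each $c_\mu(T)$ can be found by checking $A$ and reading $\tilde O(1)$ entries of the list of medians sorted by distance from $\mu$. Thus a candidate is built and evaluated in $\tilde O(k)$ time. We repeat the coloring $O_\epsilon(\log n)$ times, and return the best candidate with at most $k$ points. This completes the proof of Lemma 5.1. ∎

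## 7 Achieving $\tilde O(k)$ Update Time

We run Theorem 1.1 on a dynamic coreset. Coresets with $\tilde O(k)$ update time are known [DHS24]. Since we also need few changes to the coreset, we include a short construction, which combines the successive sampling of [MP02, BCLP23] with sampling inside groups as in [Che09].

**Lemma 7.1.** *With $\tilde O(k)$ update time and $\tilde O(1)$ amortized changes per update, we can maintain a reweighted subset $P^\circ\subseteq P$ of size $\tilde O(k)$ such that, w.h.p., $\mathrm{Cost}(S,P^\circ)=(1\pm O(\epsilon))\,\mathrm{Cost}(S,P)$ for all $S\subseteq P$ with $1\le|S|\le k$.*

*Proof.* Round the weights to powers of $1+\epsilon$ and treat each class separately. We may then assume unit weights, with $S$ still ranging over subsets of the entire input. Let $s=\Theta(\epsilon^{-2}k\log^3n)$ and $P_1=P$.

To build level $i$, let $n_i=|P_i|$. If $n_i\le s$, this level is the last, and its points are singleton groups. Otherwise, sample $s$ points of $P_i$ uniformly. Take the $\lceil n_i/2\rceil$ points closest to the sample, and let $\tau_i$ be their largest distance to it. Partition them by nearest sample, and cut the parts into at most $2s$ groups of size at most $\lceil n_i/s\rceil$. The remaining points form $P_{i+1}$.

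Each group is ordered at random. Its first surviving point belongs to $P^\circ$, with weight equal to the current size of the group. An inserted point joins every $P_i$ and becomes a singleton in the last level. A deleted point is removed wherever it occurs. Level $i$ and all deeper levels are rebuilt $\max\{n_i,s\}/10$ updates after level $i$ was built. There are $O(\log n)$ levels, as $n_{i+1}\le0.6\,n_i$. A rebuild takes $\tilde O(\max\{n_i,s\}\cdot s)$ time and changes $\tilde O(s)$ points of $P^\circ$. This gives the bounds on size, time and changes.

Fix a level $i$ other than the last. Let $r$ be the least radius for which $k$ balls centered in $\mathbf P$ cover $3n_i/4$ points of $P_i$ at the time it is built. W.h.p. the sample hits each of these balls that has at least $n_i/(4k)$ points, so $\tau_i\le2r$. Any $k$ centers leave at least $n_i/4$ points at distance at least $r$, and at most $n_i/10$ of them are deleted before the rebuild. So $\tau_in_i=O(\mathrm{Cost}(S,P))$ at all times, for every $S$.

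For a fixed time and a fixed $S$, the errors of the groups in level $i$ are independent, have mean zero, and are $O(\tau_in_i/s)$ in absolute value. By Hoeffding's inequality, their sum is at most $\epsilon\tau_in_i/\log n$ in absolute value, except with probability $\exp(-\Omega(\epsilon^2s/\log^2n))$. Take a union bound over the times and the $n^{O(k)}$ sets $S$, and sum over the levels. ∎

*Proof of Theorem 1.3.* Feed the changes to $P^\circ$ into the algorithm of Theorem 1.1, treating a change of weight as a deletion followed by an insertion. This sequence is independent of that algorithm's random choices, and its input always has $\tilde O(k)$ points. Projecting an optimal solution for $P$ onto $P^\circ$ shows, by (1), that $\mathrm{OPT}(P^\circ)\le(2+O(\epsilon))\,\mathrm{OPT}(P)$. So the output costs at most $(4+O(\epsilon))\,\mathrm{OPT}(P)$ on $P$. ∎

## 8 Lower Bounds

### 8.1 Proof of Theorem 1.2, Part 1

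Let $s=\lceil\epsilon k/8\rceil$, and insert $k+s-1$ base points at pairwise distance $2$. Then repeat the following round many times. Choose a uniformly random set $A$ of $s$ base points. Insert a new point $f$ at distance $1$ from $A$ and at distance $2$ from all other points, and then delete it. All distances lie in $\{1,2\}$, so this is a metric.

While $f$ is present, the optimum is at most $s$: open $f$ and the $k-1$ base points outside $A$. Just before the insertion, fix a set $Z$ of $s-1$ base points that the algorithm has not opened. For large $k$ we have $\mathbb E|Z\cap A|\le s^2/k\le\epsilon s/7$. So $|Z\cap A|\le\epsilon s/2$ with probability at least $2/3$.

If the algorithm responds to the insertion with $r$ changes, its cost is at least $2(s-1-r)-|Z\cap A|$. Ratio $2-\epsilon$ then forces $r\ge\epsilon s/4-1$. Thus each round of two updates has expected recourse $\Omega(\epsilon^2k)$. ∎

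### 8.2 Proof of Theorem 1.2, Part 2

We use the following result [CC06]. There is a constant $\xi>0$ such that, given a $3$-regular graph with $m$ vertices and an integer $\kappa$, it is NP-hard to distinguish whether the graph has a vertex cover of size $\kappa$ or has none of size at most $\kappa+\xi m$.

Let $E$ be the edge set, so that $|E|=3m/2$, and assume that $m$ is large. Choose a constant $a\le\min\{\xi,1\}/20$. Put $\gamma=a^2$ and $k=\kappa+1$.

**The instance.** There are $n_0$ *light* points of weight $1$, where $n_0$ is a large polynomial in $m$. A *gadget* has a block $A_v$ for each vertex $v$ and a block $B_e$ for each edge $e$, with $m^2$ points in each block. Points of $A_v$ have weight $n_0/a$, and points of $B_e$ have weight $n_0$. Distances between distinct points are as follows, where the blocks in the first three rows belong to one gadget.

| Pair of points | Distance |
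|---|---|
| Both light, or both in the same $A_v$ | $2$ |
| In $A_v$ and $A_{v'}$ with $v\ne v'$, or in $A_v$ and $B_e$ with $v\in e$ | $2+2a$ |
| In $B_e$ and $B_{e'}$ with $e\cap e'\ne\emptyset$, including $e=e'$ | $2+4a$ |
| Any other pair | $3$ |

Insert the light points, and then run $n_0$ rounds. Each round inserts a fresh gadget, reads the solution, and deletes the gadget. The input size is $n=\Theta(n_0)$.

Each solution yields a vertex cover. Suppose that it meets $x$ blocks $A_v$ and $y$ blocks $B_e$. Take these $x$ vertices and the endpoints of these $y$ edges. If $z$ edges remain uncovered, add one endpoint of each. Since $x+y\le\kappa+1$, the cover has at most $\kappa+1+y+z$ vertices.

The reduction accepts if some round yields a cover of size at most $\kappa+\xi m$. It runs in polynomial time and never accepts a no-instance. Suppose from now on that there is a cover $C$ of size $\kappa$.

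**Planting good centers.** For the analysis only, choose a uniformly random round and uniformly random distinct light points $f_0$ and $f_v$ for $v\in C$. Shorten their distances to the gadget of that round:

- $f_0$ is at distance $1+a$ from every $A_v$;
- $f_v$ is at distance $1$ from $A_v$, and at distance $1+2a$ from every $B_e$ with $v\in e$.

The result is a metric. All distances lie in $[1,3]$, so only paths of two shortened pairs need checking. Such a path either joins two light points and has length at least $2$, or joins two gadget points and is at least as long as their entry in the table.

Measure costs in units of $m^2n_0$. The light points cost at most $1$ in total, so the planted centers give
$$\mathrm{OPT}\le\Gamma:=m/a+m-\kappa+(1+2a)|E|+1\le2m/a .$$
A solution with no planted point costs at least
$$2m/a+2m-2x+(2+2a)|E|+z/2-1,$$
where the final term accounts for the centers themselves. If it is a $(2+\gamma)$-approximation, then subtracting $2\Gamma$ gives
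$$2(\kappa-x)+z/2\le2a|E|+3+\gamma\Gamma\le5am+3 .$$
Since $\kappa-x\ge y-1$, we get $y+z\le10am+10$. So the extracted cover has size at most $\kappa+\xi m$.

**The algorithm does not notice the planting.** Run the algorithm on both instances with the same random bits. Let $\tau=O(k^cn^{1-\eta})$ be its update time. The unplanted run takes $O(n_0m^3\tau)$ time. So with probability at least $0.8$, it makes $O(m^3\tau)$ queries in the chosen round.

The planted points are independent of the unplanted run. Given this bound on the queries, the chance that one of them is queried in that round, or belongs to the solution read in it, is $O(k(m^3\tau+k)/n_0)$. This is $o(1)$ when $n_0$ is a large enough polynomial. If neither happens, both runs return the same solution in that round, and it contains no planted point. In the planted run this solution is a $(2+\gamma)$-approximation w.h.p. Hence the reduction accepts with probability at least $1/2$, and $\mathrm{NP}=\mathrm{RP}$. ∎

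## 9 Missing Proofs From Section 4

### 9.1 Proof of Lemma 4.1: Packing Lemma

We use a price-adjustment method with the usual quadratic potential. Each demand has a price $y_j$, initially $0$. The *saving* of a star $(o,A)$ is $\sum_{j\in A}(b_j-a_j(o))$. Its *profit* is its saving minus $\sum_{j\in A}b_j(y_j+\sigma)$.

To form the *greedy star* of an option, sort the demands of positive profit by decreasing profit per unit of load. Take the shortest prefix of load at least $2L$, or all of them if there is no such prefix. This star has load at most $3L$. By the fractional knapsack argument, it is at least as profitable as any star of that option with load at most $2L$.

Run $N-1/\sigma$ phases. In a phase, do the following $h_i$ times for each tier $i$, stopping early if the tier runs out of options. Among the options of the tier not yet picked in this phase, pick one with the most profitable greedy star. List that star if it is nonempty, and raise the prices of its demands by $\sigma$. At the end of the phase, lower every positive price by $\sigma$.

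Prices are multiples of $\sigma$. They never exceed $1$, since a demand has positive profit only if $y_j+\sigma<1$. Each price is lowered at most $N-1/\sigma$ times, so it is raised at most $N$ times. This gives Item 1.

For Item 2, fix a plan with total saving $G^\star$. Its value is $b(\mathcal D)-G^\star$. Consider one phase, and let $\bar y$ be the prices just before they are lowered. Map the options of the plan injectively to picks of the same tier, sending each picked option to its own pick. Each option of the plan was available when its image was picked, and prices only rise within the phase. So the profits of the picks sum to at least
$$G^\star-\sum_jb_j\bar y_j-\sigma\,b(\mathcal D).$$

Let $\Pi=\sum_jb_jy_j^2/(2\sigma)$. Raising $y_j$ increases $\Pi$ by at most $b_j(y_j+\sigma)$. Hence the saving of a pick is at least its profit plus the increase in $\Pi$. Lowering the prices decreases $\Pi$ by at least $\sum_jb_j\bar y_j-\sigma\,b(\mathcal D)$. Since $\Pi$ starts at $0$ and is nonnegative, its total increase is at least its total decrease. So the total saving $G$ of the list satisfies
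$$G/N\ge(1-\sigma)\big(G^\star-2\sigma\,b(\mathcal D)\big)\ge G^\star-3\sigma\,b(\mathcal D).$$
As $\mathrm{val}=b(\mathcal D)-G/N$, Item 2 follows.

For each option, keep the demands in a search tree ordered by profit per unit of load, with subtree sums. There are $O(N|\mathcal D|)$ price changes and at most $N(h_1+h_2)$ picks. Each takes $\tilde O(m)$ time. ∎

### 9.2 Proof of Lemma 4.2: Bounded-Load Rounding Lemma

The basic process and the potential come from [BGH+26a], which also opens popular centers by force. The difference here is that such a center keeps only $H$ of its watchers. This is what gives Item 1.

**The process.** All particles start *alive*. Each living particle $i$ has $N$ *slots*. Whenever a slot of $i$ is empty, it is filled with the nearest living particle not yet in a slot of $i$, starting with $i$ itself. If there is none, the slot becomes *private*, with a location at infinite distance. A particle that dies vacates the slots it occupies. Private slots never change.

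Particles never come back to life, so the following invariant holds:

> $(*)$ If a living particle $i'$ occupies no slot of a living particle $i$, then every slot of $i$ has its location within distance $d(i,i')$ of $i$.

While there are living particles, we perform one of two steps.

- *Hub step.* If some particle $e$ occupies slots of more than $H$ living particles, we open $e$. For exactly $H$ of these particles other than $e$, the slot becomes private and keeps the location of $e$. Then $e$ dies.
- *Random step.* Otherwise, we choose a *trigger* uniformly among the living particles and their private slots. If it is a particle, we open it, and all particles that have it in a slot die, including itself. If it is a private slot, only its owner dies.

Every trigger with a finite location is located at an open particle once it has been chosen.

Each demand $j$ keeps a current payment $b$, initially $\hat b_j$, and a set $A$ of living particles, initially $A_j$. If the trigger is a particle $e\in A$, we assign $j$ to $e$ and set $b=c_j(e)$ and $A=\emptyset$. If another trigger $e$ kills a member of $A$ and $c_j(e)<b$, we assign $j$ to the open particle of that trigger and set $b=c_j(e)$. Dead particles always leave $A$.

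**Loads and time.** An opened particle is responsible for killing at most $H$ particles, either as a trigger or through its private slots. Each demand assigned to it had one of those particles in $A_j$. This proves Item 1. To fill slots, each particle scans once through the others in order of distance. A demand is examined only when a member of $A_j$ dies. This gives the running time.

**The number of opened particles.** Each hub step makes $H$ of the $N\nu$ slots private, so there are at most $N\nu/H$ hub steps.

Let $\Psi$ be the number of particles opened in random steps, plus $1/N$ times the number of living particles. Initially $\Psi=\nu/N$, and hub steps only decrease it. In a random step, each living particle is opened by one trigger and killed by exactly $N$ triggers. So the change in $\Psi$ has conditional mean zero, and its absolute value is at most $H$. There are at most $\nu$ random steps, so the sum of these changes has variance at most $\nu H^2$. Chebyshev's inequality gives Item 2.

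**The payments.** Fix a demand $j$, and scale its weight to $1$. Write $d_i=d(j,i)$, $a=|A|$ and $s=\sum_{i\in A}d_i$, and define
$$\Phi=\Big(1-\frac aN\Big)b+\frac{2s}{N}.$$
Initially $\Phi$ is the term of $j$ in Item 3, and at the end it is the payment of $j$. We show that a random step does not increase $\Phi$ in expectation.

A trigger $e\in A$ changes $\Phi$ by $d_e-\Phi$. These changes sum to $s-a\Phi$. Any other trigger $e$, which kills a set $T\subseteq A$, changes $\Phi$ by at most
$$\frac1N\sum_{i\in T}\Big(\min\{b,\ d_i+d(i,e)\}-2d_i\Big).$$

Group these summands by $i\in A$. Suppose that $a_i$ slots of $i$ are occupied by members of $A$. Each of the other $N-a_i$ slots gives one summand. Match $a-a_i$ of them with the particles $i'\in A$ that occupy no slot of $i$. For a slot $e$ matched with $i'$, invariant $(*)$ gives $d(i,e)\le d(i,i')\le d_i+d_{i'}$, so its summand is at most $d_{i'}$. The matched summands of $i$ therefore total at most $s$. Each of its remaining $N-a$ summands is at most $b-2d_i$.

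Summed over all triggers, the change in $\Phi$ is thus at most
$$s-a\Phi+\frac1N\Big(as+(N-a)(ab-2s)\Big)=-\Big(1-\frac aN\Big)s\le0 .$$

Finally, return to the original weights. A hub step at $e$ increases the potential of $j$ by at most $b_j/N$, and only if $e\in A_j$. So it increases the total potential by at most $3L/N$. All hub steps together add at most $3L\nu/H$, which proves Item 3. ∎
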